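\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Variation functions for singular curves]{Infinitesimal variation functions for\\ singular curves on surfaces}
\author{Claude}
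\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonconstant morphism from a smooth complex curve $C$ to $\bP^2$ has a first order deformation $\xi$ such that $\xi\cdot:H^0(K_C)\to H^1(\cO_C)$ is an isomorphism. So the theorem of Favale and Pirola on smooth plane curves holds for the normalization of every irreducible plane curve, whatever its singularities. We also determine the maximal rank of the Infinitesimal Variation of Hodge Structure for all immersed curves on toric surfaces, for those of gonality at least $4$ on abelian surfaces and, on an arbitrary surface with a suitable polarization, for all immersed curves of degree $\delta$ and geometric genus at least $40\,\delta^{3/2}$.
\end{abstract}

\maketitle

\section*{Introduction}

A first order deformation $\xi\in H^1(T_C)$ of a smooth projective curve of genus $g$ acts on the Hodge structure through the cup product $\xi\cdot:H^0(K_C)\to H^1(\cO_C)$. The rank of this map is the simplest invariant of the infinitesimal variation of Hodge structure (IVHS). It equals $g$ for general $\xi$, and one would like to know whether this persists when $C$ is constrained to move inside a given variety.

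Favale and Pirola \cite[Theorem 3.1]{FP} proved that it does for every smooth plane curve; in their terminology, such curves have {\bf $I$-maximal variation}. Gonz\'alez-Alonso and Torelli \cite{GT} obtained the same for smooth ample curves in $\bP^1\times\bP^1$, and Zhang \cite{Zh} studied nondegenerate ample curves on toric surfaces. Sernesi \cite{Se} posed the problem for morphisms $\phi:C\to X$. He treated coverings of curves and normalizations of nodal plane curves, and asked what happens for other singularities. (For the different problem of equisingular deformations, see \cite{Ni}.)

We first answer this question. In Section \ref{SEC:VAR} we set up the problem and study the kernel of a general deformation. Section \ref{SEC:PEN} contains the main technical tool, which is applied in Section \ref{SEC:PLA} to prove:

\begin{theorem*}[Theorem \ref{THM:PLANE}]
Every nonconstant morphism $\phi:C\to\bP^2$ has $I$-maximal variation.
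\end{theorem*}

There is no assumption on the singularities of the image, and $\phi$ need not be birational onto it. The statement is false in $\bP^r$ for $r\geq4$, even for embeddings (Example \ref{EX:P4}).

We then change the surface. By an {\it immersion} we mean an unramified morphism which is birational onto its image, that is, the normalization of an irreducible curve with smooth branches. In Section \ref{SEC:TOR} we obtain the following, with no positivity assumption on the curve.

\begin{theorem*}[Theorems \ref{THM:TORIC} and \ref{THM:AB}]
Every immersion in a smooth projective toric surface has $I$-maximal variation. For an immersion in an abelian surface the maximal rank is $g-2$, provided that $C$ has gonality at least $4$.
\end{theorem*}

These results depend on the existence of vector fields. In Section \ref{SEC:ALL} we treat all surfaces by a different method.

\begin{theorem*}[see Theorem \ref{THM:ALL}]
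Let $H$ be a very ample line bundle on a smooth projective surface $S$, with $H-K_S$ ample. Let $\phi:C\to S$ be an immersion of degree $\delta=\deg\phi^*H$ with $g\geq40\,\delta^{3/2}$. Then a general first order deformation of $\phi$ kills only the holomorphic forms which are killed by all of them. If the normal bundle is globally generated, its rank is $g-h^0(\phi^*\Omega^1_S)$.
\end{theorem*}

The arithmetic genus of $|dH|$ grows like $d^2$, while we only need geometric genus of order $d^{3/2}$. So, for $d$ large, nodes may absorb all but a vanishing fraction of the arithmetic genus.

Our starting point is the observation of \cite{FP} that the square of a form in the general kernel is annihilated by every deformation. We show that, in a suitable algebra, squaring is a vector field tangent to the variety of these forms, and we integrate it. This is reminiscent of the Gordan--Noether identity (see \cite{BFP}). The use of deformations supported on a ramification divisor comes from \cite{Se}. In Section \ref{SEC:ALL} we adapt the count of decomposable elements of \cite[Section 3]{FP}, but perform it in a lower degree. We compare the result with a Castelnuovo type estimate for a rank two bundle, whose line subbundles are used in the manner of Green and Lazarsfeld \cite{GL}.

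Some cases remain open. We do not know what happens in $\bP^3$, nor whether the exponent $3/2$ can be lowered to $1$. We prove nothing about the Strong Lefschetz Property or the higher dimensional conjecture discussed in \cite{FP}.

\section{Variation functions of morphisms}
\label{SEC:VAR}

We work over $\bC$. Throughout, $C$ is a smooth connected projective curve of genus $g\geq1$ with canonical bundle $K$, and line bundles are written additively. By Serre duality $\xi\in H^1(T_C)$ is a functional on $H^0(2K)$, and the kernel of $\xi\cdot$ is the radical of the symmetric form $(\alpha,\beta)\mapsto\xi(\alpha\beta)$ on $H^0(K)$. As in \cite{FP}, for a subspace $U\subseteq H^1(T_C)$ we let $d_M(U)$ be the maximal rank of $\xi\cdot$ for $\xi\in U$.

Let $\phi:C\to X$ be a nonconstant morphism to a smooth variety and let $N_\phi=\phi^*T_X/T_C$. The first order deformations of $\phi$ form the space $H^0(N_\phi)$, and the Kodaira--Spencer map is the coboundary $\KS:H^0(N_\phi)\to H^1(T_C)$. Its image $U_\phi$ is the kernel of $H^1(T_C)\to H^1(\phi^*T_X)$. Equivalently, it is the annihilator of
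$$J_\phi=\Img\big(H^0(\phi^*\Omega^1_X\otimes K)\to H^0(2K)\big).$$

\begin{definition}
We set $d_M(\phi)=d_M(U_\phi)$, and say that $\phi$ has {\bf $I$-maximal variation} if $d_M(\phi)=g$.
\end{definition}

This is the notion of \cite{Se}, and for a smooth plane curve it is that of \cite{FP}. The image of $H^0(\phi^*\Omega_X^1)$ in $H^0(K)$ is killed by all of $U_\phi$; compare \cite[Proposition 1.7]{FP} and \cite[Proposition 2.2]{Se}.

We will use the following construction several times. Let $B$ and $V$ be finite dimensional vector spaces, and let $\xi\mapsto Q_\xi$ be a linear map from $V$ to the symmetric bilinear forms on $B$. Let $V^\circ\subseteq V$ be the open set where the radical of $Q_\xi$ has minimal dimension $k$. These radicals form a vector bundle $\cK\subseteq V^\circ\times B$. We call the closure $Y\subseteq B$ of its projection the {\bf kernel cone}. It is irreducible. For $\alpha\in B$ put
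$$W_\alpha=\{\xi\in V\mid Q_\xi(\alpha,\cdot)=0\},$$
and let $\rho$ be the codimension of $W_\alpha$ in $V$ for general $\alpha\in Y$. Part (b) below is the argument of \cite[Lemmas 1.3 and 2.4]{FP}.

\begin{lemma}
\label{LEM:CONE}
With this notation:
\begin{enumerate}
\item[(a)] if $(\xi,\alpha)\in\cK$ and $(\eta,\alpha')\in V\times B$ satisfy $Q_\eta(\alpha,\cdot)+Q_\xi(\alpha',\cdot)=0$, then $\alpha'\in T_\alpha Y$;
\item[(b)] $Q_\eta(\alpha,\alpha)=0$ for all $\eta\in V$ and $\alpha\in Y$;
\item[(c)] $\dim Y=\rho+k\leq\dim B-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tangent vectors to $\cK$ at $(\xi,\alpha)$ satisfy the equation in (a). They form a space of dimension $\dim V+k$, and the solutions of the equation form a space of at most this dimension. So the two spaces coincide, which gives (a). Every $\eta$ occurs in a solution, and evaluating the equation at $\alpha$ gives (b). The general fibre of $\cK\to Y$ is open in $W_\alpha$, so $\dim Y=\rho+k$. Differentiating (b), we see that at a general point $T_\alpha Y$ is annihilated by the $\rho$-dimensional space of functionals $Q_\eta(\alpha,\cdot)$.
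\end{proof}

\section{Quadratic forms and pencils of differentials}
\label{SEC:PEN}

Let $\cL$ be a finite dimensional subspace of a commutative $\bC$-algebra $\cA$, and let $\cL^2$ be the span of the products of two of its elements. We call {\bf admissible} the forms $(a,b)\mapsto\mu(ab)$ on $\cL$, where $\mu$ is a functional on $\cL+\cL^2$ vanishing on $\cL$.

\begin{lemma}
\label{LEM:KEY}
If $a$ belongs to the kernel cone $Y$ of the admissible forms, then $a^n\in\cL$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:CONE}(b), $a^2\in\cL$ for all $a\in Y$. Take $(\mu,a)\in\cK$, extend $\mu$ linearly to $\cA$ and put $\eta(x)=-\mu(ax)$. Since $a$ is in the radical, $\eta$ vanishes on $\cL$. Moreover $\eta(ab)+\mu(a^2b)=0$ for all $b\in\cL$. By Lemma \ref{LEM:CONE}(a) we get $a^2\in T_aY$.

Thus $a\mapsto a^2$ is a vector field on the smooth locus of $Y$. Its local integral curve $a(t)$ through a smooth point $a$ lies in $\cL$, and $a'(t)=a(t)^2$ gives $a^{(n)}(0)=n!\,a^{n+1}$. This proves the claim at the smooth points, and hence on all of $Y$.
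\end{proof}

Now put $B=H^0(K)$ and let $\omega_1,\omega_2$ be linearly independent meromorphic $1$-forms on $C$. Write
$$\min\{\dv\omega_1,\dv\omega_2\}=R-P,$$
with $R$ and $P$ effective and disjoint, and let $\gamma=\omega_1/\omega_2:C\to\bP^1$. Take $t\in\bC$ outside $\gamma(P+R)$ and the branch locus of $\gamma$. Then $\Gamma_t=\gamma^{-1}(t)$ is reduced, $\omega_2$ is regular and nonzero along it, and $\omega=\omega_1-t\omega_2$ has divisor $\Gamma_t+R-P$. Set
$$\cL_t=\{(\alpha/\omega_2)|_{\Gamma_t}\mid\alpha\in B\}\subseteq\bC^{\Gamma_t}.$$
For $\alpha\in B$ and $\ell\in H^0(K+P-R)$, the form $\alpha\ell/\omega$ has at most simple poles, all on $\Gamma_t$. The residue theorem gives
\begin{equation}
\label{EQ:RES}
\sum_{p\in\Gamma_t}a(p)\,\frac{\ell}{d\gamma}(p)=0\qquad\text{for all }a\in\cL_t.
\end{equation}

\begin{proposition}
\label{PROP:PENCIL}
Assume that $P\neq0$ and that some $\ell\in H^0(K+P-R)$ has nonzero trace $\tr_\gamma\ell$. Then there is a functional on $H^0(2K+P)$ which vanishes on $J=\omega_1B+\omega_2B$ and induces a nondegenerate form on $B$.
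\end{proposition}

\begin{proof}
We claim that some $\cL_t$ has a nondegenerate admissible form. Suppose not. By Lemma \ref{LEM:KEY}, each $\cL_t$ contains all positive powers of a nonzero function. Hence it contains the characteristic function of a nonempty subset of $\Gamma_t$. Let $p_i(t)$ be the sheets of $\gamma$ over a small disc. By \eqref{EQ:RES}, for each $t$ one of the finitely many holomorphic functions
$$\sum_{i\in I}\frac{\ell}{d\gamma}(p_i(t)),\qquad I\neq\emptyset,$$
vanishes at $t$. So one of them vanishes identically, and by analytic continuation so do its translates under the monodromy group. This group is transitive, so the sum of the translates is a positive multiple of $\tr_\gamma\ell/dt$. This contradiction proves the claim.

Fix such a $t$, and a functional $\mu$ on $\bC^{\Gamma_t}$ which vanishes on $\cL_t$ and gives a nondegenerate form on it. Define $\xi_1(s)=\mu((s/\omega_2^2)|_{\Gamma_t})$ for $s\in H^0(2K+P)$. Then $\xi_1$ vanishes on $J$, and its radical in $B$ is
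$$H^0(K-\Gamma_t)=\omega\cM,\qquad\text{where }\ \cM=H^0(\cO_C(R-P))\subset\bC(C).$$

We apply Lemma \ref{LEM:KEY} again, this time to $\cM\subset\bC(C)$. A function with all its powers in $\cM$ is constant, and hence zero because it vanishes on $P$. So there is a functional $\mu'$ on $\cM+\cM^2$ which vanishes on $\cM$ and gives a nondegenerate form on $\cM$.

A function $h\in\cM+\cM^2$ is regular outside $R$ and vanishes on $P$. If $h\omega^2\in J$, then $h\omega^2$ vanishes on $R$, so $h\in\cM$. Therefore there is a functional $\xi_2$ on $H^0(2K+P)$ which vanishes on $J$ and satisfies $\xi_2(h\omega^2)=\mu'(h)$ for all $h\in\cM+\cM^2$. It is nondegenerate on the radical of $\xi_1$. Hence $\xi_1+\varepsilon\xi_2$ is nondegenerate on $B$ for small $\varepsilon\neq0$.
\end{proof}

\section{Plane curves}
\label{SEC:PLA}

\begin{theorem}
\label{THM:PLANE}
For every nonconstant morphism $\phi:C\to\bP^2$ we have $d_M(\phi)=g$.
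\end{theorem}

\begin{proof}
Choose a coordinate triangle whose vertices are not on $\phi(C)$, with affine coordinates $x,y$. Put $\omega_1=\phi^*(dx/x)$ and $\omega_2=\phi^*(dy/y)$. The sheaf of $1$-forms with logarithmic poles along the triangle is free, with basis $dx/x,dy/y$, and it contains $\Omega^1_{\bP^2}$. Therefore
\begin{equation}
\label{EQ:INCL}
J_\phi\subseteq\omega_1H^0(K)+\omega_2H^0(K).
\end{equation}

The curve meets all three sides. Over them, the residues of $(\omega_1,\omega_2)$ are positive multiples of $(1,0)$, $(0,1)$ and $(-1,-1)$ respectively. So the two forms are independent and $P\neq0$. The poles of $\omega_1$ in $\gamma^{-1}(\infty)$ are exactly the points over the side $x=0$, so $\tr_\gamma\omega_1$ has positive residue at $\infty$. We can thus apply Proposition \ref{PROP:PENCIL} with $\ell=\omega_1$. By \eqref{EQ:INCL}, the restriction to $H^0(2K)$ of the resulting functional belongs to $U_\phi$.
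\end{proof}

Since $T_{\bP^1}$ is a direct summand of the restriction of $T_{\bP^2}$ to a line, the theorem includes morphisms to $\bP^1$, which were considered in \cite{Se}. It does not extend to all projective spaces.

\begin{example}
\label{EX:P4}
Let $S$ be a smooth compact quotient of the complex $2$-ball with $q(S)>0$, such as the Cartwright--Steger surface. By Calabi--Vesentini rigidity, $H^1(T_S)=0$. For $r\geq4$, a general projection gives an unramified map $\psi:S\to\bP^r$ which is injective outside a finite set. Let $N_\psi$ be its normal bundle. Take a smooth ample curve $C\subset S$ which avoids this set and is so positive that $H^1(N_\psi(-C))=0$. Then $\phi=\psi|_C$ is an embedding, and both maps
$$H^0(\psi^*T_{\bP^r})\to H^0(N_\psi)\to H^0(N_\psi|_C)$$
are onto. Hence $H^1(T_S|_C)\to H^1(\phi^*T_{\bP^r})$ is injective, and all of $U_\phi$ comes from deformations of $C$ in $S$. It follows that $d_M(\phi)\leq g-q(S)<g$.
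\end{example}

\section{Toric and abelian surfaces}
\label{SEC:TOR}

\begin{theorem}
\label{THM:TORIC}
Let $\phi:C\to S$ be the normalization of an irreducible curve of geometric genus $g\geq1$ on a smooth projective toric surface. Assume that $\phi$ is unramified over the open torus, or that the Newton polygon of the curve is not centrally symmetric. Then $d_M(\phi)=g$.
\end{theorem}

\begin{proof}
Let $x,y$ be coordinates on the torus and define $\omega_1,\omega_2$ as above. Inclusion \eqref{EQ:INCL} holds for the same reason as before. The divisor $P$ is the reduced preimage of the boundary, and the residue of $(\omega_1,\omega_2)$ at $p\in P$ is the nonzero vector $n_p=(\ord_px,\ord_py)$. Since $g\geq1$, no nontrivial monomial is constant on $C$, so the $n_p$ span $\mathbb Q^2$. In particular $\omega_1,\omega_2$ are independent, and $\gamma(p)=[n_p]$ takes at least two values on $P$.

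If $\phi$ is unramified over the torus, then $R=0$. Take for $\ell$ a form with exactly two poles, both simple, at points of $P$ with different images under $\gamma$. Its trace is nonzero, and Proposition \ref{PROP:PENCIL} applies.

In general, the sum of the $n_p$ on a given ray is the primitive inner normal of the corresponding edge of the Newton polygon, multiplied by the lattice length of that edge. If the polygon is not centrally symmetric, the $n_p$ on some line have nonzero sum. This sum is a residue of $(\tr_\gamma\omega_1,\tr_\gamma\omega_2)$, so we can take $\ell=\omega_1$ or $\ell=\omega_2$.
\end{proof}

\begin{theorem}
\label{THM:AB}
Let $\phi:C\to S$ be an immersion in an abelian surface, with $g\geq2$. If $C$ has gonality at least $4$, then $d_M(\phi)=g-2$. If $C$ is hyperelliptic, then $d_M(\phi)=0$.
\end{theorem}

\begin{proof}
Let $\omega_1,\omega_2$ be the pullback of a basis of $H^0(\Omega^1_S)$. Then $P=R=0$ and $J_\phi=\omega_1B+\omega_2B$. If $C$ is hyperelliptic, $B$ is the space of binary forms of degree $g-1$, and the $\omega_i$ are coprime. So $J_\phi$ contains all products of two elements of $B$, and $d_M(\phi)=0$.

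Assume that the gonality is at least $4$, and let $Y\subseteq B$ be the kernel cone of $U_\phi$. It contains $\langle\omega_1,\omega_2\rangle$, and we must prove equality. For general $t$, the map $s\mapsto(s/\omega_2^2)|_{\Gamma_t}$ embeds $H^0(2K)/\omega B$ in $\bC^{\Gamma_t}$ and sends $J_\phi$ onto $\cL_t$. So the forms given by $U_\phi$ are exactly the pullbacks of the admissible forms on $\cL_t$. Since $1\in\cL_t$, Lemma \ref{LEM:KEY} shows that $\cL_t$ contains every polynomial in $\alpha/\omega_2$, for each $\alpha\in Y$.

Let $\pi:C\to C'$ correspond to the field generated by the functions $\alpha/\omega_2$ with $\alpha\in Y$. Note that $\gamma$ factors through $\pi$. For general $t$ these functions separate the points of $\pi(\Gamma_t)$, and, $Y$ being irreducible, a single one does. So $\cL_t$ contains the characteristic function of each fibre of $\pi$ in $\Gamma_t$. By \eqref{EQ:RES}, $\tr_\pi\ell=0$ for all $\ell\in B$, whence $C'=\bP^1$. Thus $K=\pi^*\cO(m)$ for some $m\geq1$, and $Y\subseteq H^0(\cO(m))$. We may assume $m\geq2$.

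Write $\pi_*K=\bigoplus_{i=1}^n\cO(a_i)$, so that $\pi_*\cO_C=\bigoplus\cO(a_i-m)$. Then $a_i\leq m$, with exactly one equality. By duality, the collection of the $a_i$ is symmetric under $a\mapsto m-2-a$. Hence the number of indices with $0\leq a_i\leq m-2$ is
$$c=n+2-2h^0(\pi^*\cO(1)),$$
and the sum of $m-1-a_i$ over these indices is $cm/2$. Now $c$ is the Clifford index of $\pi^*\cO(1)$, which has $h^0,h^1\geq2$. So either $c\geq2$, or $c=1$ and $C$ is a plane quintic, in which case $m=2$. In both cases $cm/2\geq m-1$. It follows that the components $\xi_i\in H^0(\cO(a_i))$ of a general $\xi\in H^0(K)$ generate all binary forms of degree $m-2$. Indeed, one can choose monomials whose multiples cover the $m-1$ monomials of that degree.

The sequence $0\to T_C\to\cO_C^2\to N_\phi=K\to0$ is the pullback of $0\to\cO(-m)\to\cO^2\to\cO(m)\to0$. Let $e'$ be the class of the latter. If $\alpha\in H^0(\cO(m))$ is killed by $\KS(\xi)$, then $\xi_i\alpha e'=0$ for all $i$. Hence $\alpha e'\in H^0(\cO(m-2))^*$ is zero, that is, $\alpha\in\langle\omega_1,\omega_2\rangle$.
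\end{proof}

For instance, an \'etale double cover of a genus $2$ curve is a smooth hyperelliptic curve of genus $3$ in an abelian surface. So the formula $d_M(\phi)=g-h^0(\phi^*\Omega^1_S)$ cannot hold for all immersions.

\section{Arbitrary surfaces}
\label{SEC:ALL}

Let $S$ be a smooth projective surface and $\phi:C\to S$ an immersion, so that $N_\phi=K-\phi^*K_S$. Let $V_0\subseteq H^0(N_\phi)$ be the annihilator of the image of $H^1(S,K_S)\to H^1(C,\phi^*K_S)$. When $\phi$ is an embedding, $V_0$ is the tangent space to the linear system $|C|$.

\begin{theorem}
\label{THM:ALL}
Let $H$ be very ample with $H-K_S$ ample, and put $\sigma=H^2$ and $\delta=\deg\phi^*H$. Assume that
$$g\geq40\,\delta\,\max\big\{1,\sqrt{\delta/\sigma}\big\}.$$
Let $V$ be a subspace with $V_0\subseteq V\subseteq H^0(N_\phi)$. Then every holomorphic form killed by a general element of $\KS(V)$ is killed by all of $\KS(V)$. If $V$ has no base points, then
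$$d_M(\KS(V))=g-h^0(\phi^*\Omega^1_S).$$
\end{theorem}

The proof needs some numerical facts, a lemma and two propositions. We write $H$ and $K_S$ also for their pullbacks to $C$. Put $\tau=\sqrt{\delta/\sigma}$. Adjunction and the Hodge index theorem give $2g-2<(\tau^2+1)\delta$. Together with the hypothesis, this forces
$$\tau\geq79,\qquad g\geq40\tau\delta>3000\,\delta.$$
By Kodaira vanishing and Castelnuovo--Mumford regularity, $K_S+3H$ is globally generated, and $H^1(S,iH)=0$ for $i\geq1$. A smooth $D\in|H|$ satisfies $q(S)\leq g(D)\leq\sigma$.

We use the Uniform Position Theorem \cite[Chapter III]{ACGH} in the following form. Fix a vector bundle on $C$ and a base point free linear system defining a birational morphism. If $\Delta$ is a general divisor of the system, the number of conditions that a subset of $\Delta$ imposes on the sections of the bundle depends only on its cardinality. This holds because the monodromy group of $\Delta$ is the full symmetric group.

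For a vector bundle $G$ on $C$ put $\kappa(G)=h^0(G)-h^0(G(-H))$. This is the number of conditions imposed by a hyperplane section. It is at most $\delta\cdot\operatorname{rk}G$, and it is positive if $G$ has a nonzero section.

\begin{lemma}
\label{LEM:CAST}
Let $A,A'$ be line bundles and $G$ a rank two bundle on $C$.
\begin{enumerate}
\item[(a)] If $G$ is generically generated by its sections, then $\kappa(\det G)\geq\min\{\delta,\kappa(G)-1\}$.
\item[(b)] If $A,A'$ are effective, then $\kappa(A+A')\geq\min\{\delta,\kappa(A)+\kappa(A')-1\}\geq\kappa(A)$.
\item[(c)] $\kappa(A)+\kappa(K+H-A)=\delta$.
\item[(d)] $\kappa(iH)\geq\min\{\delta,(i-2)\sigma+1\}$ for $i\geq2$.
\item[(e)] If $a,j$ are positive integers with $\deg A+\delta\leq a$ and $ja<2g$, then $h^0(A)\leq\frac a{j+1}+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be cut by a general $D\in|H|$.

(a) The sections of $G$ vanishing at $j-1$ points of $\Delta$ span a subspace of the fibre at a further point of $\Delta$. Its dimension $\epsilon_j$ depends only on $j$ and is nonincreasing. Let $n_i\geq1$ be the number of $j$ with $\epsilon_j\geq i$, so that $\kappa(G)=n_1+n_2$. Take $\min\{\delta,n_1+n_2-1\}$ points of $\Delta$, and let $p$ be one of them. Split the others into two sets, of at most $n_1-1$ and $n_2-1$ points. There are sections $s_1,s_2$ which vanish on the respective sets and are independent at $p$. So $s_1\wedge s_2$ vanishes at all the chosen points except $p$. Hence these points impose independent conditions on $\det G$.

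Part (b) is the case $G=A\oplus A'$, and (c) is Riemann--Roch.

(d) The number $\kappa(iH)$ is at least the rank of $H^0(\cO_D(i))\to H^0(\cO_\Delta)$. If $\cO_D(i)(-\Delta)$ is nonspecial, this rank is $\delta$. Otherwise the kernel has dimension at most $g(D)$, and the rank is at least $i\sigma+1-2g(D)$.

(e) If $A$ is effective, the moving part of $|A+H|$ is birational, of degree at most $a$ and dimension $s\geq h^0(A)-1$. Castelnuovo's bound gives $g\leq\sum_{i\geq1}\max\{0,a-i(s-1)\}$. If $s-1\geq a/(j+1)$, this sum is at most $ja/2<g$, which is absurd.
\end{proof}

Let $F$ be the base divisor of $V$, and put $N=N_\phi-F$ and $\Theta=K-N=K_S+F$. We view $V$ as a base point free subspace of $H^0(N)$. Since $H^1(S,K_S+H)=0$, the definition of $V_0$ gives
\begin{equation}
\label{EQ:V}
h\cdot H^0(N-H)\subseteq V\qquad\text{for all }h\in H^0(S,H).
\end{equation}
We have $h^0(N)\geq h^0(N_\phi)-q(S)\geq g-\delta-\sigma$. By Clifford's theorem, or by Riemann--Roch if $N$ is nonspecial, $\deg\Theta\leq2\delta+2\sigma\leq3\delta$. In particular
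\begin{equation}
\label{EQ:THETA}
\Theta+3H\ \text{ is effective, of degree at most }6\delta.
\end{equation}
Pulling back the normal sequence by $N\to N_\phi$ and dualizing, we get an extension
$$0\to N^{-1}\to E\to K\to0,$$
where $\det E=\Theta$ and $\phi^*\Omega_S^1\subseteq E$, with equality if $F=0$. Let $e\in H^1(-K-N)$ be its class. Up to sign, $\KS(\xi)=\xi e$. So every element of $\KS(V)$ kills the subspace $H^0(E)\subseteq H^0(K)$, and it suffices to prove that a general one kills nothing else.

\emph{For the rest of the proof we assume the contrary.} Let $Y\subseteq H^0(K)$ be the kernel cone of $V$ and $y=\dim Y$. Lemma \ref{LEM:CONE}(c) gives
\begin{equation}
\label{EQ:Y}
y>\rho+h^0(E),\qquad\rho<g/2.
\end{equation}
For general $\alpha\in Y$ the class $\alpha e$ is nonzero. Let
$$0\to\cO_C\to G\to N\to0$$
be the corresponding extension. The elements of $V$ which lift to $G$ are those of $W_\alpha$. So, by \eqref{EQ:V} and Riemann--Roch,
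\begin{equation}
\label{EQ:G}
h^0(G)\geq\dim W_\alpha+1\geq h^0(N-H)-\rho+1\geq g/2-4\delta.
\end{equation}

We claim that $G$ is globally generated. The variety $\{(\xi,\alpha,p)\in\cK\times C\mid\xi(p)=0\}$ is irreducible, since it is a vector bundle over an open subset of a vector bundle on $C$. Hence, for general $(\xi,\alpha)$, either all or none of the points of the reduced divisor $\dv\xi$ are base points of $W_\alpha$. The first case would give $W_\alpha=\bC\xi$, contradicting \eqref{EQ:G}. As $\xi\in W_\alpha$, the space $W_\alpha$ is base point free, and the claim follows.

For a line bundle $M$, let $J_M$ be the image of $H^0(E\otimes M)\to H^0(K+M)$. It consists of the sections $s$ with $se=0$. The next proposition is our version of \cite[Proposition 3.2]{FP}.

\begin{proposition}
\label{PROP:DEC}
Let $\Gamma\in|K+2H|$ be the divisor of the pullback of a general $\omega\in H^0(S,\Omega^1_S(2H))$. For every line bundle $M$ we have
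\begin{equation}
\label{EQ:JM}
\dim(J_M|_\Gamma)\leq h^0(M)+6\delta.
\end{equation}
Moreover, if $b\geq3$ and $h^0(G(-bH))>0$, then
\begin{equation}
\label{EQ:DEC}
y+h^0(G(-bH))-1\leq h^0(N-bH)+6\delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Omega_S^1(2H)$ is globally generated and $\phi$ is unramified, $\Gamma$ moves in a base point free system. Also, $\omega$ gives a nowhere vanishing section of $E(2H)$. Thus there is an exact sequence
\begin{equation}
\label{EQ:E}
0\to\cO_C(-2H)\xrightarrow{\ \omega\ }E\to\Theta+2H\to0.
\end{equation}
The image of $\omega H^0(M-2H)$ in $J_M$ vanishes on $\Gamma$. So $\dim(J_M|_\Gamma)\leq h^0(M+\Theta+2H)$, and \eqref{EQ:JM} follows from \eqref{EQ:THETA}.

The system of the $\Gamma$ contains the Wronskians $h\,dh'-h'dh$, for $h,h'\in H^0(S,H)$. These define the Gauss map of the projective curve $\phi(C)$, which is birational. So uniform position applies to $\Gamma$. Take $M=N-bH$, which has degree at most $2g-2<\deg\Gamma$ and has $h^0(M)\leq g$. By uniform position, a nonzero section of $K$ or of $M$ vanishes on at most $g-1$ points of $\Gamma$. Therefore multiplication defines a morphism
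$$\bP H^0(K)\times\bP H^0(M)\to\bP H^0((K+M)|_\Gamma).$$
It is finite, because it pulls back $\cO(1)$ to $\cO(1,1)$.

For general $\alpha\in Y$, the sections $\beta\in H^0(M)$ with $\alpha\beta e=0$ form a space of dimension $h^0(G(-bH))$. So the pairs $([\alpha],[\beta])$ with $\alpha\beta\in J_M$ have dimension at least $y+h^0(G(-bH))-2$. They map to $\bP(J_M|_\Gamma)$, and \eqref{EQ:DEC} follows from \eqref{EQ:JM}.
\end{proof}

\begin{proposition}
\label{PROP:Z}
For general $\alpha\in Y$ there is an effective divisor $Z=\dv v$, of degree $z>0$, such that $v\alpha e=0$, the system $|Z|$ is base point free, $h^0(Z)\leq11\delta$, and
\begin{equation}
\label{EQ:Z}
z\leq\rho+\big[h^0(Z)-1\big]+\big[h^0(\Theta+H+Z)-h^0(\Theta+H)\big].
\end{equation}
\end{proposition}

\begin{proof}
Put $m=\lceil4\tau\rceil$, $\kappa_i=\kappa(G(-iH))$ and $\nu_i=\kappa(N-iH)$. Since $\kappa_i\leq2\delta$, inequality \eqref{EQ:G} gives
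$$h^0(G(-2mH))\geq(20\tau-4-4m)\delta>0.$$
By \eqref{EQ:Y} and \eqref{EQ:G} we have $y+h^0(G)-1\geq h^0(N-H)$. Subtracting \eqref{EQ:DEC} with $b=2m$, we get $\sum_{i=0}^{2m-1}\kappa_i\geq\sum_{i=1}^{2m-1}\nu_i-6\delta$. Hence
\begin{equation}
\label{EQ:SUM}
\sum_{i=2}^{2m-1}(\nu_i-\kappa_i)\leq10\delta.
\end{equation}
By Lemma \ref{LEM:CAST}(c) and \eqref{EQ:THETA}, $\nu_i<\delta$ for all $i\geq2$. For each $i$ with $2\leq i<2m$ there are two possibilities.

\emph{Case 1: $G(-iH)$ is generically generated.} Parts (a) and (b) of Lemma \ref{LEM:CAST} give $\kappa_i\leq\nu_{2i}+1$ and $\nu_i\geq\nu_{2i}+\kappa(iH)-1$. So $\nu_i-\kappa_i\geq\kappa(iH)-2\geq0$.

\emph{Case 2: all sections of $G(-iH)$ lie in a line subbundle $A(-iH)$.} Since $\deg A>0$, the map $A\to N$ is nonzero. So $A=N-Z$, where $Z=\dv v$ is effective and $v\alpha e=0$. Lemma \ref{LEM:CAST}(b) gives $\nu_i-\kappa_i\geq\kappa(Z)-1\geq0$.

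By \eqref{EQ:SUM} there is an $i$ with $m\leq i<2m$ and $\nu_i-\kappa_i\leq10\delta/m$. On the other hand $10\delta/m\leq\frac52\tau\sigma$, so Lemma \ref{LEM:CAST}(d) gives
$$\kappa(iH)\geq\kappa(mH)\geq(m-2)\sigma+1>10\delta/m+2.$$
This $i$ therefore falls under Case 2, and $\kappa(Z)\leq10\delta/m+1<\kappa(mH)$. By Lemma \ref{LEM:CAST}(b), $Z-mH$ is not effective, and
$$h^0(Z)=\sum_{j=0}^{m-1}\kappa(Z-jH)\leq m\,\kappa(Z)\leq11\delta.$$
We have $Z\neq0$ because $\alpha e\neq0$, and $|Z|$ is base point free because $\cO_C(Z)=G/A$.

It remains to prove \eqref{EQ:Z}. Map the preimage of $W_\alpha$ in $H^0(G)$ to $H^0(Z)$. The kernel injects into $V(-Z)$, so $\dim V-\dim V(-Z)\leq\rho+h^0(Z)-1$. By \eqref{EQ:V}, applied with $h$ nowhere zero on $Z$, the left hand side is at least
$$h^0(N-H)-h^0(N-H-Z)=z-h^0(\Theta+H+Z)+h^0(\Theta+H).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:ALL}]
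By \eqref{EQ:THETA} we have $h^0(\Theta+H+Z)\leq h^0(Z)+6\delta$. So \eqref{EQ:Z} gives
\begin{equation}
\label{EQ:Z2}
z\leq\rho+28\delta<g/2+28\delta<\deg N.
\end{equation}
For some $z$, the pairs $(\alpha,Z)$ of Proposition \ref{PROP:Z} form a constructible subset of $Y\times C^{(z)}$ which dominates $Y$. Choose a smooth irreducible locally closed subset $\Xi$ of it which dominates $Y$, and a general point $(\alpha,Z)\in\Xi$.

We first bound $y$ in terms of $Z$. By \eqref{EQ:Z2}, the spaces $H^0(K+N-Z)$ form a vector bundle on $\Xi$. The functionals $\alpha e\in H^0(K+N)^*$ vanish on it. Any $\alpha'\in T_\alpha Y$ lifts to a tangent vector $(\alpha+\varepsilon\alpha',Z_\varepsilon)$ of $\Xi$, where $\varepsilon^2=0$. A section vanishing on $2Z$ vanishes on $Z_\varepsilon$, since locally $v^2=(v+\varepsilon v')(v-\varepsilon v')$. So $\alpha'e$ vanishes on $H^0(K+N-2Z)$. In other words,
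$$v^2\,T_\alpha Y\subseteq J_{2Z}.$$
Take $\Gamma$ disjoint from $Z$. Restriction to $\Gamma$ is injective on $v^2H^0(K)$, because $\deg\Gamma>2g-2$. Using \eqref{EQ:JM} and the definition of $J_{2Z}$, we obtain
\begin{equation}
\label{EQ:T}
y\leq h^0(2Z)+6\delta\qquad\text{and}\qquad y\leq h^0(E(2Z)).
\end{equation}

Suppose that $z>225\delta$. Subtract $58\delta$ points from $2Z$, and apply Lemma \ref{LEM:CAST}(e) with $j=2$ and $a=2z-57\delta<g$. This gives $h^0(2Z)\leq\frac23z+41\delta$. By \eqref{EQ:Y}, \eqref{EQ:Z2} and \eqref{EQ:T},
$$z\leq y+28\delta\leq\tfrac23z+75\delta,$$
which contradicts $z>225\delta$.

Suppose then that $z\leq225\delta$, and choose an integer $n\geq2$ with $225\delta<nz\leq450\delta$. For any vector bundle $\mathcal F$, the function $i\mapsto h^0(\mathcal F(iZ))$ is convex, by the base point free pencil trick. So
$$h^0(\mathcal F(iZ))-h^0(\mathcal F)\leq\tfrac in\,h^0(\mathcal F(nZ))\qquad\text{for }0\leq i\leq n.$$
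By \eqref{EQ:Y} and \eqref{EQ:T} we have $\rho<h^0(E(2Z))-h^0(E)$. Thus \eqref{EQ:Z} yields
$$nz\leq2h^0(E(nZ))+h^0(nZ)+h^0(\Theta+H+nZ).$$
By \eqref{EQ:E}, the right hand side is at most a sum of six terms $h^0(A)$, where each $A$ is a line bundle of degree at most $nz+5\delta$. Lemma \ref{LEM:CAST}(e) applies with $j=11$ and $a=nz+6\delta$, because $11\cdot456\,\delta<2g$. We get $nz\leq\frac12(nz+6\delta)+12$, which contradicts $nz>225\delta$.

Both cases are impossible, so the general kernel is $H^0(E)$.
\end{proof}

\begin{remark}
For curves in $|dH|$, the hypothesis of Theorem \ref{THM:ALL} reads $g\geq40\,d^{3/2}H^2$, while the arithmetic genus is asymptotic to $d^2H^2/2$. If $S$ is a K3 surface, then $N_\phi=K$ is always globally generated.

The extreme case of curves without singularities contains the statement conjectured in \cite[Conjecture 1.3]{GT}. Indeed, let $L$ be sufficiently ample and put $d=10^4$. Approximating $L/(d+\frac12)$ by an integral class, we find $H$ as in the theorem with $L-dH$ and $(d+1)H-L$ ample. Every smooth $C\in|L|$ then has $\delta/\sigma\leq d+1$ and $2g-2\geq(d-3)\delta$, so the hypothesis holds. By Serre duality and Fujita vanishing, $h^0(\Omega^1_S|_C)=q(S)$. Taking $V=V_0$, the maximal rank along $|L|$ is $g-q(S)$.
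\end{remark}

\end{document}
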